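\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\Capw}{\mathrm{Cap}_{\omega}}
\newcommand{\np}[1]{\langle\beta_{#1}^n\rangle}

\begin{document}

\title[A short proof of a weak convergence criterion]
{A short proof of a weak convergence criterion for Monge-Amp\`ere operators on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact Hermitian manifold, consider a closed real $(1,1)$-form of positive volume which admits a bounded potential. Pang, Sun and Wang proved that if a sequence of full mass potentials converges in $L^1$, and its Monge-Amp\`ere measures are dominated by one non-pluripolar measure, then the limit has full mass, the sequence converges in capacity, and the measures converge weakly. We give a short proof of this theorem. It rests on counting the mass of a single envelope, and it takes for granted only classical pluripotential theory.
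\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $X$ is a compact connected complex manifold of dimension $n$ and $\omega$ is a Hermitian metric on $X$. Degenerate Monge-Amp\`ere equations are often solved by approximation, so one has to know when the Monge-Amp\`ere operator passes to the limit. Convergence in $L^1$ is not enough, and one uses instead the capacity of Borel sets,
\[
\Capw(E):=\sup\Big\{\int_E(\omega+dd^ch)^n:\ h\in\PSH(X,\omega),\ 0\le h\le1\Big\}.
\]
By definition, $u_j\to u$ in capacity if $\Capw(|u_j-u|>\delta)\to0$ for every $\delta>0$. For uniformly bounded sequences this implies weak convergence of the Monge-Amp\`ere measures, by a theorem of Xing \cite{X96}.

Cegrell and Ko\l odziej \cite{CK06} found, in domains of $\mathbb C^n$, that convergence improves when the Monge-Amp\`ere measures are dominated by a fixed non-pluripolar measure, that is, one which vanishes on pluripolar sets. On compact K\"ahler manifolds this was developed by Xing \cite{X09}, Dinew-Hiep \cite{DH12} and Do-Vu \cite{DV22}. On Hermitian manifolds, Ko\l odziej-Nguyen \cite{KN22} treated uniformly bounded sequences, and Alehyane-Lu-Salouf \cite{ALS24} treated full mass potentials of a semipositive form under a condition on $\omega$. Versions with prescribed singularities are given in \cite{ALS25,Li26}.

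We work in the setting of Pang-Sun-Wang \cite{PSW24}. Fix a smooth closed real $(1,1)$-form $\beta$, and write $\PSH(X,\beta)$ for the set of quasi-plurisubharmonic functions $u\not\equiv-\infty$ with $\beta_u:=\beta+dd^cu\ge0$. The standing assumptions are
\[
V:=\int_X\beta^n>0\qquad\text{and}\qquad\text{there exists }\rho\in\PSH(X,\beta)\cap L^\infty(X).
\]
Each $u\in\PSH(X,\beta)$ has a non-pluripolar Monge-Amp\`ere measure $\np{u}$, and $\mathcal E(X,\beta)$ consists of those $u$ for which its mass is $V$ (see \S\ref{sec:full}). We reprove the main theorem of \cite{PSW24}.

\begin{thm}[{\cite[Theorem 1.1]{PSW24}}]\label{thm:main}
Let $\mu$ be a positive non-pluripolar Radon measure on $X$. Suppose that $u_j\in\mathcal E(X,\beta)$, that $\np{u_j}\le\mu$ for all $j$, and that $u_j\to u\in\PSH(X,\beta)$ in $L^1(X)$. Then $u\in\mathcal E(X,\beta)$, $u_j\to u$ in capacity, and $\np{u_j}\to\np{u}$ weakly.
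\end{thm}

We deduce it from the following estimate, in which nothing is assumed about the mass or the energy of $v$.

\begin{thm}\label{thm:est}
Let $u\in\mathcal E(X,\beta)$ and $v\in\PSH(X,\beta)$ with $v\le0$. Suppose that $M>0$ and $b>1$ satisfy
\begin{equation}\label{eq:hyp}
\int_{\{u\le-M\}}\np{u}+b^n\int_{\{u<v\}}\np{u}<V.
\end{equation}
Then, with a constant $C$ depending only on $(X,\omega,\beta)$,
\begin{equation}\label{eq:est}
\Capw(u<v-\delta)\le\frac{C}{b\delta-M}\qquad\text{for all }\delta>M/b.
\end{equation}
\end{thm}

\begin{rem}
Theorem \ref{thm:est} is proved with the envelope of $bu-(b-1)\max(u,v)$. This device is not new. Such envelopes, and the bound for their measure on the contact set, appear in \cite[Lemma 4.3]{DDL21} and in Guedj and Lu's proof of the domination principle \cite[Proposition 2.8]{GL22}. That proof and its unbounded versions in \cite{ALS24,PSW24} are the arguments closest to ours. What we add is to keep the mass on $\{u<v\}$ as an error term, and to bound the measure of the envelope by that of $u$ alone. The estimate then applies directly to the pair $(u_j,u-\delta)$, before the limit is known to have full mass. Related statements were obtained on K\"ahler manifolds by other methods, in qualitative form in \cite{DH12} and under energy bounds in \cite{DV22}.
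\end{rem}

\begin{rem}
The proof in \cite{PSW24}, modelled on \cite{ALS24}, needs a characterization of $\mathcal E(X,\beta)$ by envelopes, the monotonicity of non-pluripolar masses, the convexity of $\mathcal E(X,\beta)$, its stability under rooftop envelopes, and the domination principle. It first shows that $u\in\mathcal E(X,\beta)$, and then takes a double limit of the envelopes of $\min(u_j,\dots,u_k)$. Rooftop envelopes are also the basis of \cite{Li26}. (They produce an increasing sequence of minorants as a by-product, which our proof does not.) The K\"ahler proofs rely on an induction over mixed Monge-Amp\`ere measures with the partial comparison principle \cite{DH12}, or on weighted energy estimates \cite{DV22}. None of these tools is used here. Apart from the classical facts listed in \S\ref{sec:classical}, we need only two known lemmas, Lemmas \ref{lem:contact} and \ref{lem:measure}, and we prove both.
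\end{rem}

\section{Preliminaries}

We normalize $\rho\le0$, and for $u\in\PSH(X,\beta)$ and $k>0$ we put
\[
u^{(k)}:=\max(u,\rho-k)\in\PSH(X,\beta)\cap L^\infty(X).
\]
The total variation of a signed measure is denoted by $\|\cdot\|$.

\subsection{Classical facts}\label{sec:classical}
The form $\beta$ has smooth local potentials, and $\Capw$ is locally comparable to the Bedford-Taylor capacity \cite{DK12}. The local theory therefore applies on $X$, and we use it in the following form.

\begin{enumerate}
\item[(A)] The set $\{\varphi\in\PSH(X,\beta):\sup_X\varphi=0\}$ is compact in $L^1(X)$. If $u_j,u\in\PSH(X,\beta)$ and $u_j\to u$ in $L^1(X)$, then the $u_j$ are uniformly bounded above, $(\sup_{l\ge j}u_l)^*$ decreases to $u$, and $\limsup_ju_j=u$ outside a pluripolar set. See \cite[Chapters 1 and 8]{GZ17} and \cite[Theorem 7.1]{BT82}.

\item[(B)] If $\varphi_j\downarrow\varphi$ and $\psi_j\downarrow\psi$, all bounded and $\beta$-psh, then $\varphi_j\to\varphi$ in capacity and $\psi_j\beta_{\varphi_j}^n\to\psi\beta_\varphi^n$ weakly \cite[\S\S2--3]{BT82}. If uniformly bounded $\beta$-psh functions $\varphi_j$ converge in capacity to $\varphi\in\PSH(X,\beta)$, then $\beta_{\varphi_j}^n\to\beta_\varphi^n$ weakly \cite[Theorem 1]{X96}.

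\item[(C)] If $\varphi,\psi$ are bounded and $\beta$-psh, then $\int_X\beta_\varphi^n=V$ by Stokes' theorem, and $\beta^n_{\max(\varphi,\psi)}=\beta_\varphi^n$ on $\{\varphi>\psi\}$ \cite[Corollary 4.3]{BT87}.

\item[(D)] If $p$ is bounded and psh near a closed ball $\bar B\subset\mathbb C^n$, there is a psh function $\tilde p\ge p$ with $\tilde p=p$ outside $B$ and $(dd^c\tilde p)^n=0$ in $B$ \cite[Proposition 9.1]{BT82}.

\item[(E)] (Chern-Levine-Nirenberg inequality \cite[Chapter 3]{GZ17}.) If $p,q$ are psh on an open set $U\subset\mathbb C^n$, $q$ is bounded and $K\Subset U$, then $\int_K|p|(dd^cq)^n\le C_{K,U}\|p\|_{L^1(U)}\|q\|^n_{L^\infty(U)}$.
\end{enumerate}

We recall two standard consequences. First, for bounded $\beta$-psh functions,
\begin{equation}\label{eq:touch}
\varphi\le\psi\quad\Longrightarrow\quad\ind{\{\varphi=\psi\}}\beta_\varphi^n\le\beta_\psi^n.
\end{equation}
Indeed, $\ind{\{\varphi=\psi\}}\beta_\varphi^n\le\beta^n_{\max(\varphi+\epsilon,\psi)}$ by (C), and we let $\epsilon\downarrow0$ using (B). Second, there is a constant $C=C(X,\omega,\beta)$ such that
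\begin{equation}\label{eq:CLN}
\Capw\big(\varphi<\sup_X\varphi-t\big)\le C/t\qquad\text{for all }\varphi\in\PSH(X,\beta),\ t>0.
\end{equation}
Indeed, cover $X$ by finitely many charts on which $\omega\le dd^cg$ with $g$ smooth. If $h$ is $\omega$-psh and $0\le h\le1$, then $(\omega+dd^ch)^n\le(dd^c(g+h))^n$ there. So (E) and (A) bound $\int_X(\sup_X\varphi-\varphi)(\omega+dd^ch)^n$ uniformly, and Chebyshev's inequality gives \eqref{eq:CLN}.

\subsection{Quasi-plurisubharmonic envelopes}
The measure of an envelope is known to be carried by the contact set for quasi-continuous obstacles \cite{GLZ19,GL22}. We need only a special case, in which the usual balayage and approximation argument is short.

\begin{lem}\label{lem:contact}
Let $u,w$ be bounded $\beta$-psh functions, let $b>1$, and put $f:=bu-(b-1)w$. There is a bounded $\beta$-psh function $\varphi\le f$ such that $\beta_\varphi^n$ is carried by $\{\varphi=f\}$.
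\end{lem}

\begin{proof}
Choose continuous functions $g_i\downarrow u$. The functions $f_i:=bg_i-(b-1)w$ are bounded and lower semicontinuous, and they decrease to $f$. The $\beta$-psh functions
\[
\varphi_i:=\big(\sup\{\psi\in\PSH(X,\beta):\psi\le f_i\}\big)^*\ge\rho+\inf_Xf
\]
decrease to a bounded $\beta$-psh function $\varphi$. The inequality $\varphi_i+(b-1)w\le bg_i$ holds almost everywhere. It then holds everywhere, since its left side is quasi-psh and its right side is continuous. Thus $\varphi_i\le f_i$ and $\varphi\le f$.

Suppose that $\varphi_i(x)<f_i(x)$, and write $\beta=dd^ch$ near $x$. By semicontinuity there are a ball $B$ around $x$ and a constant $c$ with $\varphi_i+h<c<f_i+h$ on $\bar B$. Apply (D) to $p=\varphi_i+h$. The maximum principle gives $\tilde p\le c$ in $B$, so $\tilde p-h$, extended by $\varphi_i$ outside $B$, is a $\beta$-psh function below $f_i$. Hence $\tilde p=p$, and $\beta_{\varphi_i}^n=0$ in $B$. This shows that
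\[
\int_X(f-\varphi_i)\beta_{\varphi_i}^n\le\int_X(f_i-\varphi_i)\beta_{\varphi_i}^n=0.
\]
Applying (B) with $\psi_i=u$, $w$ and $\varphi_i$ in turn, we get $\int_X(f-\varphi)\beta_\varphi^n\le0$. Since $f-\varphi\ge0$, the lemma follows.
\end{proof}

\subsection{The full mass class}\label{sec:full}
Let $u\in\PSH(X,\beta)$. By (C), the measures $\beta^n_{u^{(l)}}$ with $l\ge k$ all agree on $\{u>\rho-k\}$. As in \cite{GZ07,PSW24}, the non-pluripolar measure of $u$ is the increasing limit
\[
\np{u}:=\lim_{k\to\infty}\ind{\{u>\rho-k\}}\beta^n_{u^{(k)}},
\]
and $u\in\mathcal E(X,\beta)$ means that $\int_X\np{u}=V$. This measure puts no mass on $\{u=-\infty\}$, and it agrees with $\beta^n_{u^{(k)}}$ on $\{u>-k\}$ because $\rho\le0$. If $u\in\mathcal E(X,\beta)$, the two measures also have the same total mass, so
\begin{equation}\label{eq:TV}
\big\|\beta^n_{u^{(k)}}-\np{u}\big\|\le2\int_{\{u\le-k\}}\np{u}\longrightarrow0\qquad(k\to\infty).
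\end{equation}
This is the only property of $\mathcal E(X,\beta)$ that we use.

\section{Continuity of non-pluripolar Monge-Amp\`ere measures}

We prove Theorem \ref{thm:est}, then a lemma on $L^1$-convergent sequences, and finally Theorem \ref{thm:main}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:est}}]
\textbf{Step 1.} Assume that $u$ is bounded. Put
\[
w:=\max(u,v),\qquad f:=bu-(b-1)w\le u.
\]
Let $\varphi\le f$ be given by Lemma \ref{lem:contact}, so that $\beta_\varphi^n$ is carried by $D:=\{\varphi=f\}$.

The two $\beta$-psh functions $\varphi$ and $\psi:=b^{-1}\varphi+(1-b^{-1})w$ lie below $u$. The first equals $u$ on $D\cap\{u\ge v\}$, and the second equals $u$ on $D$. Moreover $\beta_\varphi^n\le b^n\beta_\psi^n$ by multilinearity. So \eqref{eq:touch} gives
\[
\beta_\varphi^n\le\beta_u^n\ \text{ on }D\cap\{u\ge v\},\qquad
\beta_\varphi^n\le b^n\beta_u^n\ \text{ on }D\cap\{u<v\}.
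\]
On the first of these sets $u=\varphi\le\sup_X\varphi$. Therefore
\[
V=\int_D\beta_\varphi^n\le\int_{\{u\le\sup_X\varphi\}}\beta_u^n+b^n\int_{\{u<v\}}\beta_u^n.
\]
Comparing with \eqref{eq:hyp}, we find that $\sup_X\varphi>-M$. On $\{u<v-\delta\}$ we then have
\[
\varphi\le f=v+b(u-v)<-b\delta<\sup_X\varphi-(b\delta-M),
\]
and \eqref{eq:est} follows from \eqref{eq:CLN}.

\textbf{Step 2.} Let $u\in\mathcal E(X,\beta)$ be arbitrary. We have $\{u^{(k)}\le-M\}\subset\{u\le-M\}$ and $\{u^{(k)}<v\}\subset\{u<v\}$. By \eqref{eq:TV}, the strict inequality \eqref{eq:hyp} thus holds for $u^{(k)}$ when $k$ is large, and Step 1 gives \eqref{eq:est} for $u^{(k)}$. The sets $\{u^{(k)}<v-\delta\}$ increase to $\{u<v-\delta\}$. Being a supremum of measures, $\Capw$ is continuous along increasing sequences of Borel sets, so \eqref{eq:est} holds for $u$.
\end{proof}

The first part of the next lemma is a form of Hartogs' lemma. The second part and its proof go back to Cegrell \cite{Ceg98}; see also \cite[\S2]{KN22}.

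\begin{lem}\label{lem:measure}
Let $u_j,u\in\PSH(X,\beta)$ with $u_j\to u$ in $L^1(X)$, and let $\delta>0$. Then
\begin{enumerate}
\item $\Capw(u_j>u+\delta)\to0$;
\item $\mu(|u_j-u|>\delta)\to0$ for every finite positive non-pluripolar measure $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Outside $\{u\le\delta-k\}$, each of the inequalities $u_j>u+\delta$ and $u_j<u-\delta$ implies the same inequality for $u_j^{(k)}$ and $u^{(k)}$. As $k\to\infty$, the capacity of $\{u\le\delta-k\}$ tends to $0$ by \eqref{eq:CLN}, and its $\mu$-measure tends to $\mu(u=-\infty)=0$. We may therefore assume that the sequence is uniformly bounded. Then (1) follows from (A) and (B), since $u_j\le(\sup_{l\ge j}u_l)^*\downarrow u$.

For (2), let $g$ be the weak limit in $L^2(\mu)$ of a subsequence of $(u_j)$. By Mazur's lemma there are convex combinations $w_i$ of $\{u_j:j\ge i\}$ which converge to $g$ in $L^2(\mu)$ and, after extraction, $\mu$-almost everywhere. The $w_i$ are $\beta$-psh and tend to $u$ in $L^1(X)$, so (A) gives $g=\limsup_iw_i=u$ $\mu$-almost everywhere. Hence the bounded sequence $(u_j)$ converges to $u$ weakly in $L^2(\mu)$. By (A) again, $(u_j-u)_+\to0$ $\mu$-almost everywhere. With dominated convergence we conclude that
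\[
\int_X|u_j-u|\,d\mu=2\int_X(u_j-u)_+\,d\mu-\int_X(u_j-u)\,d\mu\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
After subtracting a common constant we have $u_j,u\le0$. The measure $\mu$ is finite because $X$ is compact. By Lemma \ref{lem:measure}(2),
\begin{equation}\label{eq:tail}
\limsup_{j\to\infty}\mu(u_j\le-t)\le\varepsilon(t):=\mu(u\le1-t),
\end{equation}
and $\varepsilon(t)\to0$ as $t\to\infty$.

\textbf{Step 1. Convergence in capacity.} Fix $M>0$ with $\varepsilon(M)<V$. Let $\delta>0$ and $b>\max(1,M/\delta)$. By \eqref{eq:tail} and Lemma \ref{lem:measure}(2), for all large $j$,
\[
\mu(u_j\le-M)+b^n\mu(u_j<u-\delta)<V.
\]
Since $\np{u_j}\le\mu$, Theorem \ref{thm:est} applies to the pair $(u_j,u-\delta)$ and gives
\[
\limsup_{j\to\infty}\Capw(u_j<u-2\delta)\le\frac{C}{b\delta-M}.
\]
Letting $b\to\infty$ shows that the left side is $0$. Together with Lemma \ref{lem:measure}(1), this proves that $u_j\to u$ in capacity.

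\textbf{Step 2. Full mass and weak convergence.} We use a truncation argument, in the spirit of \cite{X09}. Let $\nu$ be the weak limit of a subsequence of $\np{u_j}$. Then $\nu(X)=V$ and $\nu\le\mu$. For fixed $k$, the functions $u_j^{(k)}$ are uniformly bounded and converge to $u^{(k)}$ in capacity by Step 1, so $\beta^n_{u_j^{(k)}}\to\beta^n_{u^{(k)}}$ weakly by (B). The total variation is lower semicontinuous under weak convergence, so \eqref{eq:TV} and \eqref{eq:tail} yield
\[
\big\|\beta^n_{u^{(k)}}-\nu\big\|\le\limsup_{j\to\infty}\big\|\beta^n_{u_j^{(k)}}-\np{u_j}\big\|\le2\varepsilon(k).
\]
Restricting to $\{u>\rho-k\}$ and letting $k\to\infty$, we obtain
\[
\np{u}=\ind{\{u>-\infty\}}\nu=\nu,
\]
where the last equality holds because $\nu\le\mu$. The measures $\np{u_j}$ all have mass $V$, so every subsequence has a weakly convergent subsequence. It follows that $\np{u_j}\to\np{u}$ weakly and that $\int_X\np{u}=V$, that is, $u\in\mathcal E(X,\beta)$.
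\end{proof}

\end{document}
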